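\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{\Large\textbf{COP-WIN GRAPHS OF EVERY HOMOTOPY TYPE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite graph is cop-win exactly when it is constructible. Ivan, Leader and Walters found an infinite graph that is cop-win but not constructible. Their graph is still locally constructible, and there is no finite bound on the time that the cop needs.

We show that cop-win graphs can be much further from constructible than this. Every connected graph is an induced subgraph of a graph on which the cop wins in five moves, in such a way that the inclusion of clique complexes is a homotopy equivalence. In particular, some cop-win graph has a 4-cycle that lies in no constructible subgraph at all. This answers a question of Ivan, Leader and Walters. The number five is best possible for the embedding theorem: if the cop wins in four moves then the clique complex is contractible.

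We also show that the least capture time of a non-constructible cop-win graph is three, and that locally finite weak cop wins realise every connected countable homotopy type, so that they too need not be locally constructible. We end with some open problems.
\end{abstract}

\section{Introduction}

Two players, a cop and a robber, occupy vertices of a connected graph $G$. The cop is placed first and the robber second, after which they take turns, starting with the cop. A turn consists of crossing one edge or staying put. The cop wins if one of her moves ends on the robber's vertex, and $G$ is \textit{cop-win} if she can force this. If she can force it within $k$ moves, not counting her placement, then $G$ has \textit{capture time} at most $k$.

Say that $y$ \textit{dominates} $x$ if the closed neighbourhood of $y$ contains that of $x$. A graph is \textit{constructible} if its vertices can be well-ordered so that each vertex $x$ other than the first is dominated by an earlier vertex, called its \textit{parent}, in the subgraph induced by $x$ and its predecessors. Nowakowski and Winkler \cite{NW} and Quilliot \cite{Q} proved that for finite graphs being cop-win and being constructible are the same thing.

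For infinite graphs neither property implies the other. On a ray, which is constructible, the robber just runs away. To allow for this, Lehner \cite{L}, modifying a definition of Chastand, Laviolette and Polat \cite{CLP}, called a graph a \textit{weak cop win} if the cop can ensure that the robber is either caught or visits each vertex only finitely often. He proved that constructible graphs are weak cop wins, and Evron, Solomon and Stahl \cite{ESS} showed that the converse is false. Ivan, Leader and Walters \cite{ILW} then gave the first graph that is genuinely cop-win but not constructible.

Their example fails to be constructible only `at infinity'. It is built on an infinite chain of copies of a finite graph, each of which has to be constructed before the one preceding it, and cutting off the chain at any point leaves a constructible graph. Thus it is \textit{locally constructible}, meaning that each finite set of vertices lies in a finite constructible induced subgraph. Moreover, the robber can survive as long as he likes by starting far enough along the chain. One might therefore hope that the finite theorem survives in local form, or at least that it survives when the capture time is finite. Indeed, Ivan, Leader and Walters \cite[Section 7]{ILW} asked whether a graph must be locally constructible as soon as the cop can drive the robber out of every finite set (or catch him). This hypothesis holds in every cop-win graph and in every weak cop win.

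Our main aim is to show that all of this fails, and for a topological reason. The \textit{clique complex} $X(G)$ is the simplicial complex whose simplices are the finite cliques of $G$. It is well known that a finite cop-win graph has a contractible clique complex (see for example \cite{BM,MS}), and the same is then true of any locally constructible graph. We prove that for infinite cop-win graphs there is no restriction at all on the homotopy type. In fact every connected graph $H$ is an induced subgraph of a graph $\mathcal G$ of capture time at most 5 for which the inclusion $X(H)\to X(\mathcal G)$ is a homotopy equivalence (Theorem~\ref{t:main}). When $H$ is a 4-cycle, no constructible subgraph of $\mathcal G$, finite or infinite, can contain $H$.

Our second aim is to find out how quickly the cop must win for some structure to be forced. We show that capture time at most 2 forces constructibility, that capture time at most 3 forces local constructibility, and that capture time at most 4 forces a contractible clique complex. The first and third of these bounds are sharp. In particular the number 5 above cannot be reduced: at capture time 4 only one homotopy type occurs, while at capture time 5 every connected one does. We do not know whether the second bound can be raised to 4.

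An infinite locally finite graph is never cop-win, so for locally finite graphs the natural objects are the weak cop wins. Ivan, Leader and Walters \cite{ILW} showed that a locally finite, locally constructible graph need not be a weak cop win. We show that the reverse implication fails too, again for every connected countable homotopy type other than that of a point. So their question has a negative answer even for locally finite graphs.

The paper is organised as follows. In Section~2 we recall the relations that measure capture time, and give a non-constructible graph of capture time 3. Section~3 contains the main construction. In Section~4 we prove the positive results for capture times 3 and 4, and in Section~5 we deal with locally finite graphs. Section~6 lists some open problems.

The book of Bonato and Nowakowski \cite{BN} is a general reference for the game. Capture time was studied by Bonato, Golovach, Hahn and Kratochv\'il \cite{BGHK}. Recent work on infinite cop-win graphs has concerned transfinite capture times: see Fl\'idr and Ivan \cite{FI} and Cruz Chapital, Fl\'idr and Ivan \cite{CFI}. All the topology we need is in Hatcher \cite{H}.

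We write $x\sim y$ if $x$ and $y$ are adjacent or equal, and $N[x]$ for the set of all $y$ with $y\sim x$. Note that every vertex dominates itself. A \textit{homomorphism} is a map between graphs that preserves $\sim$, and $G[U]$ is the subgraph of $G$ induced by $U$. We use the axiom of choice freely.

\section{Capture time and a first example}

We begin with the relations introduced by Nowakowski and Winkler \cite{NW}. For vertices $u$ and $c$ of a graph, put $u\le_0 c$ if $u=c$, and put $u\le_{k+1}c$ if for every $u'\sim u$ there is a $c'\sim c$ with $u'\le_k c'$. Each of these relations is reflexive. The statement $u\le_k c$ says that, with the robber at $u$ and about to move, a cop at $c$ can catch him within $k$ moves. So a graph has capture time at most $k+1$ if and only if
\begin{equation}\label{e:time}
\text{there is a vertex $a$ such that for every vertex $u$ there is a $c\sim a$ with $u\le_k c$.}
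\end{equation}
Also, $u\le_1c$ says precisely that $c$ dominates $u$. In particular $\le_1$ is transitive, and if $u\le_1c$ and $u\sim v$ then $c\sim v$. We use these two facts throughout.

Before turning to the main construction, we give a simple example showing that non-constructibility has nothing to do with the game being long. The graph $J$ has a vertex $a$, and vertices $x^s_n$, $f^s_n$, $z^s_n$ for each $s\in\{1,2\}$ and each integer $n\ge0$. Its edges are as follows.
\begin{itemize}
\item The vertex $a$ is joined to every $f^s_n$ and every $z^s_n$.
\item For each $s$, the $x^s_n$ form a clique and the $f^s_n$ form a clique.
\item For each $s$ and all $m\le n$ we have the edges $z^s_mx^s_n$, $z^s_mf^s_n$ and $f^s_mx^s_n$.
\item Every $z^1_m$ is joined to every $z^2_n$.
\end{itemize}

\begin{theorem}\label{t:three}
Every graph of capture time at most $2$ is constructible. The graph $J$ has capture time $3$ and is not constructible.
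\end{theorem}
\begin{proof}
If the capture time is at most 2, then by \eqref{e:time} there is a vertex $a$ such that every vertex is dominated by a member of $N[a]$. Any well-ordering that lists $a$, then the neighbours of $a$, and then everything else is a construction order.

On $J$ the cop starts at $a$. She wins at once unless the robber starts at some $x^s_n$, in which case she moves to $f^s_n$. The only vertices of $N[x^s_n]$ outside $N[f^s_n]$ are the $x^s_m$ with $m<n$, so the robber has to go to one of these. The cop now moves to $x^s_n$, which dominates $x^s_m$, and she wins on her third move.

It remains to show that $J$ has no construction order. Suppose that it has one. By symmetry we may assume that the earliest of all the $z^s_n$ is a vertex $z'$ with superscript 2. From now on we omit the superscript 1. The parent of $z_n$ lies in $N[z_n]\cap N[z']=\{z_n,z',a\}$, so it is $z'$ or $a$. Neither of these is adjacent to $x_n$, and hence $z_n$ comes before $x_n$, for every $n$.

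Let $x_k$ be the earliest of $x_0,x_1,\ldots$, and let $x_n$ be the earliest of $x_{k+1},x_{k+2},\ldots$. Then $x_k$ and $z_n$ are both earlier neighbours of $x_n$. So the parent of $x_n$ lies in $N[x_k]\cap N[z_n]=\{x_m:m\ge n\}$. But no member of this set comes before $x_n$, a contradiction.
\end{proof}

\section{Cop-win graphs that are not locally constructible}

In this section we prove our main result. We first collect some standard facts about clique complexes. A homomorphism $F\to G$ induces a simplicial map $X(F)\to X(G)$. We call two homomorphisms \textit{homotopic} if their induced maps are homotopic, and we call a homomorphism an \textit{equivalence} if its induced map is a homotopy equivalence.

\begin{lemma}\label{l:top}
The following hold for finite or infinite graphs.
\begin{enumerate}
\item[(a)] If $\phi,\psi\colon F\to G$ are homomorphisms with $\phi(x)\sim\psi(y)$ whenever $x\sim y$, then $\phi$ and $\psi$ are homotopic.
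\item[(b)] If every vertex of $G$ is dominated by a vertex of $S$, then the inclusion $G[S]\to G$ is an equivalence.
\item[(c)] If the neighbours of a vertex $h$ induce a graph $L$ with $X(L)$ contractible, then the inclusion $G-h\to G$ is an equivalence.
\item[(d)] Let $F$ and $G$ be the unions of increasing sequences of induced subgraphs $F_n$ and $G_n$. If a homomorphism $F\to G$ restricts to an equivalence $F_n\to G_n$ for every $n$, then it is an equivalence.
\item[(e)] If $G$ is connected and the inclusion $X(F)\to X(G)$ is null-homotopic for every finite induced subgraph $F$, then $X(G)$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the set $\phi(\sigma)\cup\psi(\sigma)$ is a clique for every clique $\sigma$, so we may use the straight-line homotopy. For (b), let $r$ fix $S$ and send each other vertex to a vertex of $S$ dominating it. If $x\sim y$ then $r(x)\sim y$ and $r(x)\sim r(y)$, so $r$ is a retraction which by (a) is homotopic to the identity. In (c), $X(G)$ is obtained from $X(G-h)$ by attaching a cone along $X(L)$, and this cone deformation retracts onto $X(L)$ since both are contractible.

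Finally, a compact subset of a CW complex lies in a finite subcomplex \cite[Proposition A.1]{H}. So the map in (d) induces isomorphisms on all homotopy groups, and in (e) all homotopy groups of $X(G)$ vanish. Both parts now follow from Whitehead's theorem, that a weak homotopy equivalence between CW complexes is a homotopy equivalence \cite[Theorem 4.5]{H}.
\end{proof}

\begin{lemma}\label{l:contractible}
If $G$ is constructible or locally constructible, then $X(G)$ is contractible.
\end{lemma}
\begin{proof}
For finite constructible graphs this follows by applying Lemma~\ref{l:top}(b) repeatedly, and the locally constructible case then follows from Lemma~\ref{l:top}(e). As noted in \cite{ILW}, constructible graphs are locally constructible: closing a finite set under taking parents gives a finite set, and the construction order restricts to it.
\end{proof}

Our graph will be obtained by iterating one operation. Its starting point is the `hive graph' of Ivan, Leader and Walters \cite{ILW}, in which several copies of $G$ are stacked in layers and a new vertex is joined to the whole of the top layer. From that vertex the cop can move to a point directly above the robber and then descend on him. However, the new vertex makes the clique complex contractible. We shall instead attach it to a thickened spanning tree of $G$. This leaves the homotopy type unchanged, and it still lets the cop catch a robber who starts in the bottom layer. A robber who starts elsewhere is dealt with at the next iteration. As in the cop-win example of \cite{ILW}, there is also a root, which gives the cop access to every stage and which she never lets the robber use.

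Here are the details. Let $G$ be a connected graph with a distinguished vertex $a$, the \textit{root}, and let $V'$ be the set of its other vertices. Fix a spanning tree $T$ of $G$ that contains every edge at $a$, for example by joining each vertex of $V'$ to one neighbour that is closer to $a$. The graph $G^\sharp$, which also has root $a$, has the following vertices:
\begin{itemize}
\item the root $a$, and a new vertex $h$ called the \textit{hub};
\item a vertex $(x,i)$ for each $x\in V'$ and $i\in\{0,1,2\}$;
\item a vertex $[t,x]$ for each $t,x\in V'$ with $t\le_1x$ in $G$.
\end{itemize}
Let $W$ be the set of vertices of the last kind, and note that $[t,t]\in W$ for every $t\in V'$. The neighbours of $h$ are $a$ and the vertices of $W$. The remaining adjacencies are given by
\begin{align*}
(x,i)\sim(y,j)&\iff x\sim y\text{ and }|i-j|\le1,\\
[t,x]\sim(y,j)&\iff x\sim y\text{ and }j=2,\\
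[t,x]\sim[s,y]&\iff t\text{ and }s\text{ are equal or adjacent in }T,\\
a\sim(x,i)&\iff a\sim x,\\
a\sim[t,x]&\iff a\sim t.
\end{align*}
We identify $x$ with $(x,0)$, so that $G$ is an induced subgraph of $G^\sharp$. Clearly $G^\sharp$ is connected. Since $t\le_1x$ for every $[t,x]\in W$, we have
\begin{equation}\label{e:proj}
[t,x]\sim[s,y]\implies x\sim y\qquad\text{and}\qquad a\sim[t,x]\implies a\sim x.
\end{equation}

\begin{lemma}\label{l:equiv}
The inclusion $G\to G^\sharp$ is an equivalence.
\end{lemma}
\begin{proof}
The neighbours of $h$ induce the graph $L=G^\sharp[W\cup\{a\}]$. In $L$ the vertex $[t,x]$ is dominated by $[t,t]$. The vertices $[t,t]$ together with $a$ induce a copy of $T$, because $T$ contains every edge at $a$. So $X(L)$ is contractible by Lemma~\ref{l:top}(b), and by Lemma~\ref{l:top}(c) we may delete $h$.

In $G^\sharp-h$ each $[t,x]$ is dominated by $(x,2)$, by \eqref{e:proj}. Once $W$ has been deleted each $(x,2)$ is dominated by $(x,1)$, and once the $(x,2)$ have been deleted each $(x,1)$ is dominated by $(x,0)$. Three applications of Lemma~\ref{l:top}(b) complete the proof.
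\end{proof}

The root will acquire a new hub as a neighbour at every iteration, so we need winning strategies in which the robber is caught immediately if he steps on the root. For non-root vertices $u$ and $c$ of a graph with root $a$, put $u\preceq_0c$ if $u=c$, and put $u\preceq_{k+1}c$ if both of the following hold:
\begin{enumerate}
\item[(i)] if $u\sim a$ then $c\sim a$;
\item[(ii)] for every $u'\sim u$ with $u'\ne a$ there is a $c'\sim c$ with $c'\ne a$ and $u'\preceq_kc'$.
\end{enumerate}
By induction, each $\preceq_k$ is reflexive, and $u\preceq_kc$ implies $u\le_kc$. For non-root vertices, $\preceq_1$ is the same as $\le_1$.

\begin{lemma}\label{l:hub}
In $G^\sharp$ we have $(x,0)\preceq_4h$ for every $x\in V'$.
\end{lemma}
\begin{proof}
We show in turn that, for all $x\in V'$,
\[
(x,0)\preceq_1(x,1),\qquad (x,i)\preceq_2(x,2)\ \ (i\le2),\qquad (x,i)\preceq_3[x,x]\ \ (i\le1),\qquad (x,0)\preceq_4h.
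\]
In each case (i) is immediate from the definition of $G^\sharp$. The case $i=2$ of the second statement holds by reflexivity. In all other cases the robber is at $(x,i)$ with $i\le 1$, so in checking (ii) we may suppose that he moves to $(y,j)$, where $y\sim x$ and $j\le i+1$.

In the first statement $(y,j)\sim(x,1)$, as required. In the second, the cop moves to $(y,j)$ if $j\ge1$, and to $(y,1)$ if $j=0$. In the third she moves to $(y,2)$, and in the fourth she moves to $[y,y]$. Each of these moves is legal, and leads either to a capture or to a position covered by the preceding statement.
\end{proof}

The next lemma is the key point: strategies of this length are not spoilt by further iterations. The cop copies the robber's changes of layer. He can reach $W$ no earlier than his third move, and by then she only needs to dominate him. This is the reason for using all the vertices $[t,x]$, rather than just the $[t,t]$.

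\begin{lemma}\label{l:persist}
Suppose that $u\preceq_kc$ in $G$.
\begin{enumerate}
\item[(a)] If $k\le1$ and $[t,u]\in W$, then $[t,c]\in W$ and $[t,u]\preceq_k[t,c]$ in $G^\sharp$.
\item[(b)] If $i\in\{0,1,2\}$ and $i+k\le4$, then $(u,i)\preceq_k(c,i)$ in $G^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are trivial for $k=0$. For (a) with $k=1$, we have $t\le_1u\le_1c$, so $[t,c]\in W$. The vertices $[t,u]$ and $[t,c]$ have the same closed neighbourhood within $W\cup\{a,h\}$. Any other neighbour of $[t,u]$ is of the form $(y,2)$ with $y\sim u$, and then $y\sim c$. So $[t,c]$ dominates $[t,u]$.

We prove (b) by induction on $k$. Let $k\ge1$. Condition (i) is inherited from $G$. For (ii), a non-root vertex of $N[(u,i)]$ is either $(u',j)$ with $|i-j|\le1$ or, if $i=2$, a vertex $[t,u']$. In both cases $u'\in V'$ and $u'\sim u$, so there is a $c'\in V'$ with $c'\sim c$ and $u'\preceq_{k-1}c'$ in $G$.

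In the first case $(c',j)\sim(c,i)$. As $j+(k-1)\le4$, the induction hypothesis gives $(u',j)\preceq_{k-1}(c',j)$. In the second case $k\le2$, since $i=2$. So by (a) the vertex $[t,c']$ exists and $[t,u']\preceq_{k-1}[t,c']$. Since $[t,c']\sim(c,2)$, we are done.
\end{proof}

Now let $H$ be any connected graph, and choose a root $a$ in it. Put $G_0=H$ and $G_{n+1}=G_n^\sharp$, and let $h_{n+1}$ be the hub of $G_{n+1}$. Each $G_n$ is an induced subgraph of the next, and we define $\mathcal G$ to be their union.

\begin{theorem}\label{t:main}
For every connected graph $H$, the graph $\mathcal G$ has capture time at most $5$ and contains $H$ as an induced subgraph, and the inclusion $X(H)\to X(\mathcal G)$ is a homotopy equivalence. If $H$ is finite or countable then $\mathcal G$ is countable.
\end{theorem}
\begin{proof}
The last statement is clear. Each inclusion $H\to G_n$ is an equivalence by Lemma~\ref{l:equiv}, and hence so is $H\to\mathcal G$, by Lemma~\ref{l:top}(d). It remains to bound the capture time.

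\begin{claim}
If $k\le4$ and $u\preceq_kc$ in some $G_n$, then $u\preceq_kc$ in $\mathcal G$.
\end{claim}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Condition (i) passes from $G_n$ to $\mathcal G$. For (ii), let $u'\sim u$ be a non-root vertex of $\mathcal G$, and choose $m\ge n$ with $u'\in G_m$. By Lemma~\ref{l:persist}(b) with $i=0$, applied $m-n$ times, we have $u\preceq_kc$ in $G_m$. So there is a non-root $c'\sim c$ with $u'\preceq_{k-1}c'$ in $G_m$, and by induction this holds in $\mathcal G$ as well.
\end{proof}

The cop starts at $a$. We may assume that the robber starts at a vertex $u\ne a$, say with $u\in G_n$. The cop moves to $h_{n+1}$. By Lemma~\ref{l:hub} and the claim we have $u\preceq_4h_{n+1}$ in $\mathcal G$, so she catches him within four further moves.
\end{proof}

\begin{corollary}\label{c:cycle}
There is a countable graph of capture time at most $5$ containing an induced $4$-cycle that lies in no constructible subgraph, finite or infinite. In particular, a cop-win graph need not be locally constructible.
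\end{corollary}
\begin{proof}
Take $H$ to be a 4-cycle, so that $X(H)$ is a circle. If $H$ lay in a constructible subgraph $G'$ of $\mathcal G$, then the homotopy equivalence $X(H)\to X(\mathcal G)$ would factor through $X(G')$. This is impossible, as $X(G')$ is contractible by Lemma~\ref{l:contractible}.
\end{proof}

Every CW complex is homotopy equivalent to a simplicial complex \cite[Theorem 2C.5]{H}, and the barycentric subdivision of a simplicial complex is a clique complex. So Theorem~\ref{t:main} shows that every connected CW complex is homotopy equivalent to the clique complex of a graph of capture time at most 5. For instance, every group is the fundamental group of such a clique complex.

\section{Graphs with capture time less than five}

In this section we show that Theorem~\ref{t:main} is false with 4 in place of 5. For finite graphs one proves contractibility by deleting dominated vertices. In an infinite graph this process need not end, so instead we move a finite subgraph around by homotopies. The following lemma says that one vertex can be moved along $\le_2$ or $\le_3$ with only a limited effect on the others.

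\begin{lemma}\label{l:move}
Let $F$ be a finite graph, let $\phi\colon F\to G$ be a homomorphism, and let $x\in F$ and $c\in G$.
\begin{enumerate}
\item[(a)] If $\phi(x)\le_2c$, then $\phi$ is homotopic to a homomorphism $\psi$ with $\psi(x)=c$ and $\phi(y)\le_1\psi(y)$ for all $y\ne x$.
\item[(b)] If $\phi(x)\le_3c$, then $\phi$ is homotopic to a homomorphism $\psi$ with $\psi(x)=c$ and $\phi(y)\le_1\psi(y)$ for all $y\notin N[x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:top}(a), each of the following two changes turns a homomorphism into a homotopic homomorphism. First, we may replace any of its values by vertices that dominate them. Second, if it maps all of $N[x]$ into $N[c]$, we may replace its value at $x$ by $c$.

For (a), note that for each $y\in N[x]$ we have $\phi(y)\sim\phi(x)$, so that $\phi(y)$ is dominated by a vertex of $N[c]$. Replace these values accordingly, and then make the second change.

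For (b), let $u=\phi(x)$ and $N[x]=\{y_1,\ldots,y_m\}$. We find homomorphisms $\phi_0,\ldots,\phi_m$, all homotopic to $\phi$, such that
\[
\phi_i(y_j)\sim c\ \text{ for }j\le i,\qquad \phi_i(y_j)\sim u\ \text{ for }j>i,\qquad \phi(y)\le_1\phi_i(y)\ \text{ for }y\notin N[x].
\]
Take $\phi_0=\phi$. Given $\phi_{i-1}$, we have $\phi_{i-1}(y_i)\sim u$ and $u\le_3c$, so there is a $c'\sim c$ with $\phi_{i-1}(y_i)\le_2c'$. Use (a) to obtain $\phi_i$ with $\phi_i(y_i)=c'$. Every other value is replaced by a vertex dominating it, so all the conditions hold. Finally, apply the second change to $\phi_m$.
\end{proof}

\begin{theorem}\label{t:four}
If $G$ has capture time at most $4$, then $X(G)$ is contractible.
\end{theorem}
\begin{proof}
Let $a$ be as in \eqref{e:time}, with $k=3$. Let $F$ be a finite induced subgraph of $G$, with vertices $x_1,\ldots,x_m$. For $0\le i\le m$, let $F_i$ be obtained from $F$ by adding a new vertex $z$ joined to $x_1,\ldots,x_i$. We find homomorphisms $\phi_i\colon F_i\to G$ such that $a\le_1\phi_i(z)$ and the restriction of $\phi_i$ to $F$ is homotopic to the inclusion.

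Let $\phi_0$ be the inclusion on $F$, with $\phi_0(z)=a$. Given $\phi_{i-1}$, choose $c\sim a$ with $\phi_{i-1}(x_i)\le_3c$. Apply Lemma~\ref{l:move}(b) to $\phi_{i-1}$ at $x_i$, obtaining $\psi\colon F_{i-1}\to G$ with $\psi(x_i)=c$. Since $z$ is not adjacent to $x_i$ in $F_{i-1}$, we have $a\le_1\phi_{i-1}(z)\le_1\psi(z)$. It follows that $\psi(z)\sim c=\psi(x_i)$. So $\psi$ is also a homomorphism on $F_i$, and we may take $\phi_i=\psi$.

As $X(F_m)$ is a cone, the restriction of $\phi_m$ to $F$ is null-homotopic, and hence so is the inclusion of $F$. The result follows from Lemma~\ref{l:top}(e).
\end{proof}

Thus the graph $\mathcal G$ of Theorem~\ref{t:main} has capture time exactly 5 whenever $X(H)$ is not contractible.

The proof above does not give local constructibility, because a vertex introduced late in the homotopy may happen to be adjacent to one that was moved earlier. For capture time 3 we can control such edges. In particular, the graph $J$ of Section~2 is locally constructible.

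\begin{theorem}\label{t:lc}
If $G$ has capture time at most $3$, then $G$ is locally constructible.
\end{theorem}
\begin{proof}
Let $a$ be as in \eqref{e:time}, with $k=2$. Call $(u,f)$ a \textit{good pair} if $u\le_2f$ and $f\sim a$, so that every vertex $u$ is the first member of a good pair. For a finite set $P$ of good pairs, let $C(P)$ be the set of vertices $y$ such that, for each $(u,f)\in P$, if $y\sim u$ then $y\sim f$.

Every vertex is dominated by a member of $C(P)$. Indeed, among the vertices $y$ that dominate it, take one for which the number of $(u,f)\in P$ with $y\sim f$ is greatest. If some $(u,f)\in P$ had $y\sim u$ but $y\not\sim f$, then $y$ would be dominated by a vertex of $N[f]$, contradicting this choice.

\begin{claim}
Let $u_1,\ldots,u_m$ be vertices, let $P$ be a finite set of good pairs, and let $B\subseteq N[a]$ be finite. Then there are vertices $x_i$ and $f_i$ (for $1\le i\le m$) and $\hat b$ (for $b\in B$), all in $C(P)$, such that $u_i\le_1x_i$, $f_i\sim a$ and $b\le_1\hat b$, and such that for each $i$
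\begin{equation}\label{e:dom}
N[x_i]\cap\bigl(\{x_i,\ldots,x_m\}\cup\{f_1,\ldots,f_m\}\cup\{\hat b:b\in B\}\bigr)\subseteq N[f_i].
\end{equation}
\end{claim}
\begin{proof}
We use induction on $m$. The case $m=0$ is the observation just made, so let $m\ge1$ and put $M=2m+|B|$. Choose $y_0,\ldots,y_M\in C(P)$ and $g_0,\ldots,g_{M-1}$ so that
\[
u_1\le_1y_0\le_1y_1\le_1\cdots\le_1y_M,
\]
each $(y_n,g_n)$ is a good pair, and $y_{n+1}\sim g_n$. This is possible because, once $y_n$ and $g_n$ have been chosen, $y_n$ is dominated by a vertex of $N[g_n]$, which is in turn dominated by a vertex of $C(P)$.

Apply the induction hypothesis to $u_2,\ldots,u_m$, with all the pairs $(y_n,g_n)$ added to $P$ and all the vertices $g_n$ added to $B$. This gives $x_i$ and $f_i$ for $i\ge2$, the vertices $\hat b$ for $b\in B$, and vertices $\hat g_n$. Let
\[
Z=\{x_2,\ldots,x_m\}\cup\{f_2,\ldots,f_m\}\cup\{\hat b:b\in B\}.
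\]
The $M+1$ sets $N[y_n]\cap Z$ are nested and $|Z|<M$, so there is an $n<M$ with $N[y_n]\cap Z=N[y_{n+1}]\cap Z$. Put $x_1=y_{n+1}$ and $f_1=\hat g_n$. Both lie in $C(P)$, and $f_1\sim a$ since $f_1$ dominates $g_n$.

For $i\ge2$, condition \eqref{e:dom} is part of the induction hypothesis. For $i=1$, we have $x_1\sim g_n$, so $x_1\sim f_1$. And if $z\in Z$ satisfies $z\sim x_1$, then $z\sim y_n$ by the choice of $n$. Since $(y_n,g_n)$ was added to $P$, it follows that $z\sim g_n$, and hence $z\sim f_1$.
\end{proof}

Given a finite set $\{u_1,\ldots,u_m\}$, apply the claim with $P$ empty and $B=\{a\}$. Consider the list
\[
\hat a,\ f_1,\ldots,f_m,\ x_m,\ldots,x_1,\ u_1,\ldots,u_m,
\]
in which we keep only the first occurrence of each vertex. This is a construction order for the subgraph that it induces: we may take $\hat a$ as the parent of $f_i$, then $f_i$ as the parent of $x_i$ by \eqref{e:dom}, and $x_i$ as the parent of $u_i$.
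\end{proof}

\section{Locally finite weak cop wins need not be locally constructible}

We now transfer Theorem~\ref{t:main} to locally finite graphs. For this we use the `union graph' of Ivan, Leader and Walters \cite[Section 5]{ILW}, which spreads an increasing sequence of finite graphs along a ray. They used it to obtain a graph that is not a weak cop win. We show that, if the finite graphs exhaust a graph of finite capture time quickly enough, then the result is a weak cop win.

\begin{theorem}\label{t:lf}
For every finite or countable connected graph $H$ there is a locally finite weak cop win $\mathcal H$ such that $X(\mathcal H)$ is homotopy equivalent to $X(H)$. If $H$ is locally finite, then $H$ embeds in $\mathcal H$ as an induced subgraph, and the embedding is an equivalence.
\end{theorem}
\begin{proof}
Let $\mathcal G$ be the countable graph given by Theorem~\ref{t:main}, and fix a strategy for the cop on $\mathcal G$ that starts at the root $a$ and wins within five moves. Choose finite sets $V_0\subseteq V_1\subseteq\cdots$, containing $a$ and with union $V(\mathcal G)$, such that as long as the robber has only visited vertices of $V_n$ the strategy only uses vertices of $V_{n+1}$. We can do this because the robber has only finitely many ways to play within $V_n$ before he is caught. If $H$ is locally finite, we also require that $V_n$ contains every $x\in H$ with $d_H(a,x)\le n$.

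The vertices of $\mathcal H$ are the pairs $(x,n)$ with $x\in V_n$, and $(x,n)\sim(y,m)$ if $x\sim y$ in $\mathcal G$ and $|n-m|\le1$. We call $n$ the \textit{level} of $(x,n)$. This graph is connected and locally finite.

\begin{claim}
The projection $\pi\colon\mathcal H\to\mathcal G$ given by $\pi(x,n)=x$ is an equivalence.
\end{claim}
\begin{proof}
Let $\mathcal H_n$ be the subgraph induced by the levels up to $n$. For $i<n$, once the levels below $i$ have been deleted, each $(x,i)$ is dominated by $(x,i+1)$. So by Lemma~\ref{l:top}(b) the inclusion of level $n$ into $\mathcal H_n$ is an equivalence. As $\pi$ maps level $n$ isomorphically onto $\mathcal G[V_n]$, it restricts to an equivalence $\mathcal H_n\to\mathcal G[V_n]$. Now apply Lemma~\ref{l:top}(d).
\end{proof}

Hence $X(\mathcal H)$ is homotopy equivalent to $X(H)$. If $H$ is locally finite, then $x\mapsto(x,d_H(a,x))$ embeds $H$ as an induced subgraph of $\mathcal H$. Composing this map with $\pi$ gives the inclusion of $H$ in $\mathcal G$, so it is an equivalence.

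\begin{claim}
The graph $\mathcal H$ is a weak cop win.
\end{claim}
\begin{proof}
The cop starts at $(a,0)$, and her strategy has three stages.

\textit{Stage 1.} As long as the robber is at a higher level than her when it is her turn, she moves from $(a,n)$ to $(a,n+1)$. If this goes on forever then the robber's level tends to infinity, so he visits each vertex only finitely often. Otherwise, at some turn of hers she is at $(a,n)$ and he is at level at most $n$, and she passes to Stage 2.

\textit{Stage 2.} She begins a game on $\mathcal G$ against the projection of the robber. She follows the fixed strategy in the first coordinate, while going up one level on every move. Before her $j$th move of this stage she is at level $n+j-1$, and during the stage the robber has not been above this level. So the vertex prescribed by the strategy lies in $V_{n+j}$, and her move is legal. After at most five moves she is at some $(x,k)$ and the robber is at $(x,m)$ with $m<k$.

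\textit{Stage 3.} From such a position the robber moves to some $(y,m')$ with $y\sim x$ and $m'\le k$. If $m'\ge k-1$ she catches him. Otherwise $y\in V_{m'}\subseteq V_{k-1}$, and she moves to $(y,k-1)$. This is a position of the same kind, with her level reduced by one. Her level cannot fall forever, so she eventually catches him.
\end{proof}

The two claims together prove Theorem~\ref{t:lf}.
\end{proof}

Taking $H$ to be a 4-cycle and arguing as in Corollary~\ref{c:cycle}, we obtain a locally finite weak cop win with an induced 4-cycle that lies in no constructible subgraph. Combined with the example of \cite[Section 5]{ILW}, this shows that for locally finite graphs neither of the properties `weak cop win' and `locally constructible' implies the other.

\section{Open Problems}

By Corollary~\ref{c:cycle} and Theorem~\ref{t:lc}, the least capture time of a graph that is not locally constructible is either 4 or 5. We have not been able to decide which.

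\begin{question}
Is every graph of capture time $4$ locally constructible?
\end{question}

Theorem~\ref{t:four} shows that a counterexample could not be detected by the homotopy type of its clique complex.

In the graph $\mathcal G$, the cop's five-move win depends on her starting at the root. From any other vertex she can first walk to the root, which takes at most five moves, so she always wins within ten.

\begin{question}
What is the least $k$ for which there is a graph with non-contractible clique complex on which the cop wins within $k$ moves from every starting vertex?
\end{question}

Finally, the graphs of Section~5 are locally finite, but their degrees are unbounded, and we do not see how to avoid this.

\begin{question}
Must a weak cop win of bounded degree have a contractible clique complex? Must it be locally constructible?
\end{question}

\end{document}
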